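\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Jac}{\operatorname{J}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\widetilde{H}}

\title[Elliptic K3 surfaces and coprime factorisations]{Fourier--Mukai partners of elliptic K3 surfaces\\ and coprime factorisations}
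\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Meinsma and Shinder which decides when all Fourier--Mukai partners of an elliptic K3 surface of Picard rank two are Jacobians. For a surface of degree $2d$ and multisection index $t$, we label the partners by the coprime factorisations $d\equiv rs \pmod t$. The Jacobians are labelled by the factorisations in which one factor is a unit. The labels come from a change of basis in a unimodular lattice of rank four, so that neither Ogg--Shafarevich theory nor a local study of discriminant forms is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Mukai and Orlov \cite{Muk87, Orl97}, the Fourier--Mukai partners of a complex projective K3 surface $X$ can be read off from its Mukai lattice. In Picard rank one the answer is very explicit. If $\NS(X)=\Z H$ and $H^2=2d$, the partners are the moduli spaces of sheaves with Mukai vectors $(r,H,s)$, where $d=rs$ is a factorisation into coprime positive integers \cite{Ogu02, HLOY03, Ste04}.

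An elliptic fibration $X\to\PP^1$ gives a geometric source of partners. Let $F$ be the fibre class, and let $t$ be the multisection index, that is, the positive generator of $F\cdot\NS(X)\subset\Z$. The relative Jacobian $\Jac^k(X)$ of degree $k$ is a partner of $X$ when $\gcd(k,t)=1$, and it is then called a \emph{coprime Jacobian}. Hassett and Tschinkel asked whether there are any others.

\begin{question}[{\cite[Question 20]{HT14}}]\label{q:HT}
Do the coprime Jacobians exhaust the Fourier--Mukai partners of an elliptic K3 surface?
\end{question}

Meinsma and Shinder \cite[Theorem 1.2]{MS24} answered Question \ref{q:HT} as follows, and our purpose is to give a simpler proof of their result.

\begin{theorem}[See Corollaries \ref{cor:positive} and \ref{cor:negative}]\label{thm:main}
Suppose that $X$ is an elliptic K3 surface of Picard rank two, with fibre class $F$ and multisection index $t$. Choose a polarisation $H$ with $H\cdot F=t$, and put $H^2=2d$ and $m=\gcd(d,t)$.
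\begin{enumerate}
\item[(i)] For $m=1$, all Fourier--Mukai partners of $X$ occur among the coprime Jacobians of any one fixed elliptic fibration on $X$.
\item[(ii)] For $m$ a power of a prime, all Fourier--Mukai partners of $X$ occur among the coprime Jacobians of the two elliptic fibrations on $X$. In fact either fibration alone suffices.
\item[(iii)] For $m$ divisible by two distinct primes and $X$ very general, some Fourier--Mukai partner of $X$ is isomorphic to no Jacobian, coprime or not, of any elliptic fibration on $X$.
\end{enumerate}
\end{theorem}

The normalisation $H\cdot F=t$ is the one used in \cite[\S3.1, \S5.2]{MS24}; see Remark \ref{rem:polarisation} for other polarisations. The last sentence of (ii) is not in the original statement, although it can also be extracted from \cite[\S5.2]{MS24}.

The proof in \cite{MS24}, which is the only earlier one we know of, classifies the elliptic fibrations on all partners of $X$. Ogg--Shafarevich theory turns such a fibration into a Brauer class on a K3 surface with a section. The Brauer class is turned into an isotropic element of the discriminant group of $X$. These elements are counted one prime at a time, with a separate argument at the prime $2$, and an involution accounts for the two fibrations that a partner may carry.

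We work with the partners themselves, and show that the answer in Picard rank one remains valid modulo $t$. Put
\[
\Fact(d,t)=\bigl\{(r,s)\in(\Z/t\Z)^2 \;:\; rs=d,\ \gcd(r,s,t)=1\bigr\}\big/\sim,
\]
where the equivalence relation is generated by $(r,s)\sim(s,r)\sim(-r,-s)$.

\begin{theorem}[See Theorem \ref{thm:type} and Proposition \ref{prop:jac-type}]\label{thm:fact}
In the setting of Theorem \ref{thm:main}, there is a surjection from $\Fact(d,t)$ onto the set of isomorphism classes of Fourier--Mukai partners of $X$ which sends $(k^{-1},dk)$ to $\Jac^k(X)$ for every $k$ coprime to $t$. It is a bijection if $X$ is very general.
\end{theorem}

This makes the role of $m$ visible. If neither $r$ nor $s$ is a unit modulo $t$, then each of them shares a prime with $t$, and these are two different primes dividing $m$.

The idea of the proof is to adjoin $F/t$ to the algebraic Mukai lattice $N$ of $X$. The resulting lattice $M$ is a sum of two hyperbolic planes, and $M/N=\Z/t\Z$. A partner of $X$ gives a hyperbolic plane in $N$. Its orthogonal complement in $M$ is another hyperbolic plane, and the two isotropic generators of this complement have classes $r$ and $s$ in $M/N$. When two partners give the same pair, matching the two bases of $M$ produces the required Hodge isometry.

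\subsection*{Relation to earlier work}
The description of partners by orbits of isotropic vectors in $N$ is standard, and was studied systematically by Ma \cite{Ma09}. Overlattices of $N$ obtained by dividing an isotropic vector appear in \cite{Ma10}, and $F/t$ is the C\u{a}ld\u{a}raru class which is central to \cite{MS24}. Our way of telling partners apart, through the action of a Hodge isometry on $N^*/N$, follows the rank one argument of Hosono, Lian, Oguiso and Yau \cite[\S2]{HLOY03}. What we add is the invariant $(r,s)$ and its computation. No result of \cite{MS24} is used in the proofs. We do not reprove the further results of that paper, such as those on isomorphisms of fibrations and on non-closed fields.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the classical theorems that we quote. In Section \ref{sec:rank2} we attach factorisations to the partners, and in Section \ref{sec:jac} we compute them for Jacobians. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

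\section{Preliminary results}\label{sec:prelim}

\subsection{Lattices}
Lattices are even and non-degenerate, and $L^*\subset L\otimes\Q$ is the dual of $L$. We use three standard facts \cite[Chapter 14]{Huy16}. A unimodular sublattice is an orthogonal direct summand. If $L$ is a primitive sublattice of a unimodular lattice $\Lambda$, then orthogonal projection maps $\Lambda$ onto $L^*$. An indefinite even unimodular lattice is determined by its signature.

A \emph{hyperbolic pair} consists of vectors $u,v$ with $u^2=v^2=0$ and $u\cdot v=-1$. We call $v\in L$ \emph{fine} if $v^2=0$ and $u\cdot v=-1$ for some $u\in L$. Replacing $u$ by $u+\frac{u^2}{2}v$, we can then complete $v$ to a hyperbolic pair in $L$.

\subsection{K3 surfaces}
Our K3 surfaces are complex and projective. The Mukai lattice $\HH(X)$ is $H^0(X,\Z)\oplus H^2(X,\Z)\oplus H^4(X,\Z)$ with the pairing
\[
(r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's
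\]
and the weight two Hodge structure defined by $H^{2,0}(X)$. It is unimodular of signature $(4,20)$. Its integral $(1,1)$-classes form the lattice $N(X)=\Z\oplus\NS(X)\oplus\Z$, whose orthogonal complement is the transcendental lattice $T(X)$. A \emph{Fourier--Mukai partner} of $X$ is a smooth projective variety whose bounded derived category of coherent sheaves is equivalent to that of $X$.

\begin{theorem}[Torelli theorem and surjectivity of the period map {\cite{PS71, Tod80}}]\label{thm:torelli}
Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$, with the Hodge structure defined by a vector $\sigma\in\Lambda\otimes\CC$ with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$. If $\Lambda$ contains a $(1,1)$-class of positive square, then it is Hodge isometric to $H^2(Y,\Z)$ for a K3 surface $Y$, which is unique up to isomorphism.
\end{theorem}

\begin{theorem}[Derived Torelli theorem {\cite{Muk87, Orl97}}]\label{thm:derived}
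The Fourier--Mukai partners of a K3 surface $X$ are the K3 surfaces $Y$ admitting a Hodge isometry $\HH(Y)\simeq\HH(X)$.
\end{theorem}

We use these theorems in the following well-known form, cf.\ \cite{Ma09}.

\begin{lemma}\label{lem:partners}
For each fine $v\in N(X)$ there is a unique K3 surface $X_v$ such that $H^2(X_v,\Z)$ is Hodge isometric to $v^\perp/\Z v$, where $v^\perp$ is taken in $\HH(X)$. These surfaces are exactly the Fourier--Mukai partners of $X$. We have $X_v\simeq X_{v'}$ if and only if some Hodge isometry of $\HH(X)$ takes $v$ to $v'$.
\end{lemma}

\begin{proof}
Complete $v$ to a hyperbolic pair $u,v$ in $N(X)$. Then $\HH(X)=\langle u,v\rangle\oplus\langle u,v\rangle^\perp$, and the second summand is Hodge isometric to $v^\perp/\Z v$. It satisfies the hypotheses of Theorem \ref{thm:torelli}, since $N(X)$ has two positive directions. This gives $X_v$, together with a Hodge isometry $\HH(X_v)\simeq\HH(X)$ taking $(0,0,1)$ to $v$. Conversely, any Hodge isometry $\HH(Y)\simeq\HH(X)$ takes $(0,0,1)$ to a fine vector $v$, and then $Y\simeq X_v$. The second claim now follows from Theorem \ref{thm:derived}, and the third by composing such isometries.
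\end{proof}

As in \cite{MS24}, we call $X$ \emph{$T$-general} if $\pm\id$ are the only Hodge isometries of $T(X)$. We recall the usual argument that this is the typical case \cite{Ogu02}, \cite[Lemma 3.9]{SZ20}.

\begin{lemma}\label{lem:general}
A very general K3 surface with a given N\'eron--Severi lattice of rank two is $T$-general.
\end{lemma}

\begin{proof}
The period varies in an open subset of a smooth quadric in $\PP(T\otimes\CC)=\PP^{19}$, where $T$ is the transcendental lattice. It is an eigenvector of every Hodge isometry. The eigenspaces of the isometries $g\neq\pm\id$ of $T$ form a countable collection of proper linear subspaces, and a very general period avoids all of them.
\end{proof}

\subsection{Elliptic K3 surfaces}
Let $X\to\PP^1$ be an elliptic K3 surface of Picard rank two, with fibre class $F$ and multisection index $t$. All fibres are integral, and $F$ is part of a basis $H,F$ of $\NS(X)$ with $H$ ample and
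\begin{equation}\label{eq:NS}
H^2=2d,\qquad H\cdot F=t,\qquad F^2=0;
\end{equation}
see \cite[Remark 4.2]{Gee05} or \cite[Lemma 3.3]{SZ20}. The classes of degree $t$ on $F$ are the $H+nF$, so $d$ is well defined modulo $t$. As $\det\NS(X)=-t^2$, every elliptic fibration on $X$ has the same multisection index.

Let $E$ be the fibre class of any elliptic fibration on $X$, and let $k\in\Z$. The Jacobian $\Jac^k(X,E)$ is the moduli space of stable sheaves with Mukai vector $(0,E,k)$, that is, of rank one torsion-free sheaves of degree $k$ on the fibres. It is compact because the fibres are integral. We abbreviate $\Jac^k(X,F)$ to $\Jac^k(X)$. All we need about Jacobians is the following case of Mukai's theorem on two-dimensional moduli spaces \cite[Theorems 1.4 and 1.5]{Muk87}; see also \cite[Chapter 5]{Cal00} and \cite[Chapter 11]{Huy16}.

\begin{theorem}[Mukai]\label{thm:mukai}
Put $w=(0,E,k)$. Then $\Jac^k(X,E)$ is a K3 surface, and its second integral cohomology is Hodge isometric to $w^\perp/\Z w$.
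\end{theorem}

\section{The Mukai lattice in Picard rank two}\label{sec:rank2}

From now on $X$, $H$ and $F$ are as in \eqref{eq:NS}, and $N=N(X)$.

\subsection{A unimodular overlattice and Hodge isometries}
The vectors $H$ and $\frac1tF$ have Gram matrix $\left(\begin{smallmatrix}2d&1\\1&0\end{smallmatrix}\right)$. Hence
\[
M=\bigl\{(r,\;aH+\tfrac btF,\;s)\;:\; r,a,b,s\in\Z\bigr\}\supset N
\]
is an even unimodular lattice of signature $(2,2)$. The vector $\delta=(0,H-\frac{2d}{t}F,0)\in M$ satisfies
\[
\delta\cdot(r,\;aH+\tfrac btF,\;s)=b,\qquad\text{and in particular}\qquad \delta^2=-2d.
\]
Thus the homomorphism
\[
\chi\colon M\to\Z/t\Z,\qquad \chi(x)=\delta\cdot x \bmod t,
\]
reads off the coefficient of $\frac1tF$. It is surjective with kernel $N$. In other words $N$ is the dual of $M+\Z\frac{\delta}{t}$, so that
\begin{equation}\label{eq:dual}
N^*=M+\Z\tfrac{\delta}{t}.
\end{equation}

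\begin{lemma}\label{lem:extension}
Let $g$ be an isometry of $N\otimes\Q$. Then $g\oplus\id_{T(X)}$ defines a Hodge isometry of $\HH(X)$ if and only if $g(M)=M$ and $\chi\circ g=\chi$.
\end{lemma}

\begin{proof}
The map $g\oplus\id$ is a rational Hodge isometry, so only integrality is in question. Note that an isometry which maps a lattice into itself maps it onto itself, as its determinant is $\pm1$. If $z\in\HH(X)$ projects to $x\in N^*$, then $(g\oplus\id)(z)-z=g(x)-x$. Since every $x\in N^*$ occurs and $N$ is primitive, $g\oplus\id$ preserves $\HH(X)$ if and only if
\begin{equation}\label{eq:stable}
(g-\id)(N^*)\subset N.
\end{equation}
(This is Nikulin's criterion \cite[Corollary 1.5.2]{Nik80}.) On the other hand, the two conditions in the lemma together say that $(g-\id)(M)\subset N$. They therefore follow from \eqref{eq:stable}.

Conversely, assume that they hold. By \eqref{eq:dual} it remains to show that $y=\frac1t(g(\delta)-\delta)$ lies in $N$. For $x\in M$ we have
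\[
t\,y\cdot g(x)=\delta\cdot x-\delta\cdot g(x)\in t\Z,
\]
so $y\in M^*=M$. Expanding $(\delta+ty)^2=\delta^2$ gives $\delta\cdot y=-t\,\frac{y^2}{2}$. As $M$ is even, this shows that $\chi(y)=0$, that is, $y\in N$.
\end{proof}

\subsection{The type of a fine vector}
Let $v\in N$ be fine, and complete it to a hyperbolic pair $u,v$ in $N$. The orthogonal complement of $\langle u,v\rangle$ in $M$ is even and unimodular of signature $(1,1)$, so it is spanned by a hyperbolic pair $e,f$. We call the basis $u,v,e,f$ of $M$ a \emph{frame} for $v$. Note that $\chi(u)=\chi(v)=0$.

\begin{definition}
The \emph{type} of $v$ is the pair $(\chi(e),\chi(f))\in(\Z/t\Z)^2$, taken up to order and up to a common sign.
\end{definition}

A vector of $M$ orthogonal to $v$ has the form $ae+bf+cv$, and its square is $-2ab$. So the isotropic vectors of $M$ orthogonal to $v$ are
\begin{equation}\label{eq:isotropic}
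ae+cv\quad\text{and}\quad bf+cv,\qquad a,b,c\in\Z.
\end{equation}
Consequently every hyperbolic pair in $M$ orthogonal to $v$ is congruent modulo $v$ to $\pm(e,f)$ or $\pm(f,e)$. The type is therefore independent of the frame, and it can be computed from any such pair.

\begin{theorem}\label{thm:type}
\leavevmode
\begin{enumerate}
\item[(i)] The type of every fine vector belongs to $\Fact(d,t)$.
\item[(ii)] If $r,s,n$ are integers with $rs=d+nt$ and $\gcd(r,s,t)=1$, then $(r,H+nF,s)$ is fine of type $(r,s)$.
\item[(iii)] If fine vectors $v$ and $v'$ have the same type, then $X_v\simeq X_{v'}$.
\item[(iv)] If $X$ is $T$-general and $X_v\simeq X_{v'}$, then $v$ and $v'$ have the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Written in a frame, the equality $\delta^2=-2d$ becomes
\[
d=(\delta\cdot u)(\delta\cdot v)+(\delta\cdot e)(\delta\cdot f).
\]
Hence $d=\chi(e)\chi(f)$ in $\Z/t\Z$. Moreover $\chi(e)$ and $\chi(f)$ generate $\Z/t\Z$, because $\chi$ is surjective.

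(ii) The vector $v=(r,H+nF,s)$ is isotropic. Its products with $(0,0,-1)$, $(-1,0,0)$ and $(0,F,0)$ are $r$, $s$ and $t$, so it is fine. The vectors $(0,\frac rtF,1)$ and $(1,\frac stF,0)$ form a hyperbolic pair orthogonal to $v$, on which $\chi$ takes the values $r$ and $s$.

(iii) Choose frames $u,v,e,f$ and $u',v',e',f'$. After reordering $e',f'$ and changing both their signs if necessary, we have $\chi(e)=\chi(e')$ and $\chi(f)=\chi(f')$. The isometry of $M$ taking the first frame to the second then preserves $\chi$. By Lemma \ref{lem:extension} it gives a Hodge isometry of $\HH(X)$ taking $v$ to $v'$, and Lemma \ref{lem:partners} applies.

(iv) By Lemma \ref{lem:partners} some Hodge isometry of $\HH(X)$ takes $v$ to $v'$. It preserves $N$ and acts on $T(X)$ by $\pm\id$. Up to sign it is thus of the form $g\oplus\id$, with $g(v)=\pm v'$. By Lemma \ref{lem:extension}, $g$ preserves $M$ and $\chi$. So it takes a hyperbolic pair in $M$ orthogonal to $v$ to one orthogonal to $v'$, without changing the values of $\chi$.
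\end{proof}

Together with Lemma \ref{lem:partners}, this shows that sending the type of $v$ to $X_v$ defines the surjection of Theorem \ref{thm:fact}, and that it is bijective when $X$ is $T$-general.

\section{Jacobians}\label{sec:jac}

In this section $E$ is the fibre class of an arbitrary elliptic fibration on $X$. We begin with a fact which goes back to Mukai.

\begin{lemma}\label{lem:coprime}
If $\gcd(k,t)=1$, then $w=(0,E,k)$ is fine and $\Jac^k(X,E)\simeq X_w$. Otherwise $\Jac^k(X,E)$ is not a Fourier--Mukai partner of $X$.
\end{lemma}

\begin{proof}
Since $t$ does not depend on the fibration, we may assume that $E=F$. Then
\[
w\cdot(r,\,aH+bF,\,s)=at-rk.
\]
Put $n=\gcd(k,t)$. If $n=1$, then $w$ is fine, and $\Jac^k(X)\simeq X_w$ by Theorem \ref{thm:mukai}. In general $w^\perp\cap N$ has the basis $w$, $(0,0,1)$, $(\frac tn,\frac knH,0)$. So $\NS(\Jac^k(X))\simeq(w^\perp\cap N)/\Z w$ has determinant $-(t/n)^2$. For a partner $Y$ we have $N(Y)\simeq N$ by Theorem \ref{thm:derived}, and hence $\det\NS(Y)=-t^2$.
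\end{proof}

\begin{proposition}\label{prop:jac-type}
Let $k$ be coprime to $t$.
\begin{enumerate}
\item[(i)] The type of $(0,F,k)$ is $(k^{-1},dk)$.
\item[(ii)] At least one entry of the type of $(0,E,k)$ is a unit in $\Z/t\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $ak+bt=1$. The vectors
\[
\bigl(0,\;\tfrac atF,\;-b\bigr)\qquad\text{and}\qquad\bigl(-t,\;-kH+\tfrac{dk}{t}F,\;0\bigr)
\]
of $M$ are isotropic and orthogonal to $(0,F,k)$, and their product is $-ak-bt=-1$. On them $\chi$ takes the values $a=k^{-1}$ and $dk$.

(ii) Let $u,w,e,f$ be a frame for $w=(0,E,k)$. Since $t$ divides $E\cdot F$, the vector
\[
x=\bigl(\tfrac{E\cdot F}{t},\;\tfrac ktF,\;0\bigr)
\]
lies in $M$. It is isotropic and orthogonal to $w$. By \eqref{eq:isotropic}, the unit $\chi(x)=k$ is a multiple of $\chi(e)$ or of $\chi(f)$.
\end{proof}

Part (i) and Lemma \ref{lem:coprime} complete the proof of Theorem \ref{thm:fact}.

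\section{Fourier--Mukai partners and Jacobians}\label{sec:main}

Recall that $m=\gcd(d,t)$. By \eqref{eq:NS}, $m$ is the greatest common divisor of the integers $D^2/2$ for $D\in\NS(X)$. It is therefore independent of the fibration, and $F$ below may be the fibre class of any elliptic fibration on $X$. (For $m>1$ there are exactly two \cite[\S4.7]{Gee05}, but we do not need this.)

\begin{corollary}\label{cor:positive}
If $m$ has at most one prime factor, then every Fourier--Mukai partner of $X$ is isomorphic to $\Jac^k(X,F)$ for some $k$ coprime to $t$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:partners} and Theorem \ref{thm:type}(i), the partner is $X_v$ for a fine vector $v$ of some type $(r,s)\in\Fact(d,t)$. Suppose that neither $r$ nor $s$ is a unit, and choose primes $p\mid\gcd(r,t)$ and $q\mid\gcd(s,t)$. They are distinct because $\gcd(r,s,t)=1$. Both divide $m$ because $d\equiv rs\pmod t$. This contradicts the assumption.

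So we may assume that $r=k^{-1}$ for some $k$ coprime to $t$, and then $s=dk$. By Proposition \ref{prop:jac-type}(i), the vectors $v$ and $(0,F,k)$ have the same type. Hence $X_v\simeq\Jac^k(X,F)$ by Theorem \ref{thm:type}(iii) and Lemma \ref{lem:coprime}.
\end{proof}

\begin{corollary}\label{cor:negative}
Suppose that $X$ is $T$-general and that distinct primes $p$ and $q$ divide $m$. Let $r$ be the largest power of $p$ dividing $d$, and put $s=d/r$ and $v=(r,H,s)$. Then $X_v$ is a Fourier--Mukai partner of $X$ which is not isomorphic to $\Jac^k(X,E)$ for any fibre class $E$ and any $k\in\Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:type}(ii), $v$ is fine of type $(r,s)$, so $X_v$ is a partner. Neither entry of the type is a unit modulo $t$, as $p\mid r$ and $q\mid s$. Suppose that $X_v\simeq\Jac^k(X,E)$. By Lemma \ref{lem:coprime}, $k$ is coprime to $t$ and $X_v\simeq X_{(0,E,k)}$. By Theorem \ref{thm:type}(iv), the vector $(0,E,k)$ has type $(r,s)$. This contradicts Proposition \ref{prop:jac-type}(ii).
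\end{proof}

Corollary \ref{cor:positive} proves parts (i) and (ii) of Theorem \ref{thm:main}, with no generality assumption on $X$. Corollary \ref{cor:negative} and Lemma \ref{lem:general} prove part (iii).

\begin{example}
The set $\Fact(6,6)$ consists of the classes of $(1,0)$ and $(2,3)$. Thus a very general $X$ with $d=t=6$ has exactly two partners. One is $X=\Jac^1(X)$. The other is $X_{(2,H,3)}$, and it is not a Jacobian of $X$.
\end{example}

\begin{remark}\label{rem:polarisation}
If $2d'$ is the degree of an arbitrary polarisation, then $m$ divides $\gcd(d',t)$. Hence parts (i) and (ii) of Theorem \ref{thm:main} remain true with $d'$ in place of $d$. Part (iii) does need a normalisation, since the polarisation $tH$ has $\gcd(d',t)=t$ whatever the value of $m$.
\end{remark}

\end{document}
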